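\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\Si}{\Sigma}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}

\begin{document}
\title{The Orevkov invariant is not determined by the link at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrarily many polynomially parametrised plane curves
can share a link at infinity and have different Orevkov invariants.
The construction starts from nodal curves of this kind whose groups
map onto braid groups.
\end{abstract}

\maketitle

\section{Introduction.}
The link at infinity $L_\Si$ of an algebraic curve $\Si\subset\bbC^2$
can be read off from Puiseux expansions, while $\pi_1(\bbC^2-\Si)$ is
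usually hard to find.  Neumann and Norbury \cite{NN} asked how much of
the group is visible in the link.  To discard what comes from the
singular points they passed to the following quotient, first studied
by Orevkov \cite{OreCom}.

\begin{defn}
The \emph{Orevkov invariant} $\Or(\Si)$ is the largest quotient of
$\pi_1(\bbC^2-\Si)$ in which $\pi_1(B-\Si)$ has abelian image, for a
small ball $B$ about each point of $\Si$.
\end{defn}

For a nodal curve this is the whole fundamental group.  The main
concern of \cite{NN} is with \emph{polynomially parametrised} curves,
those whose components are images of polynomial maps $\bbC\to\bbC^2$.
The set over which a dominant polynomial self-map of $\bbC^2$ fails to
be proper is such a curve, which ties the subject to the plane
Jacobian conjecture.

The earlier results all say that the invariant is small.  Fulton
\cite{Ful} and Deligne \cite{Del} proved that a nodal projective plane
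curve has abelian group.  Nori \cite{Nor} extended this to nodal curves
on surfaces, when each component has self-intersection more than twice
its number of nodes.  Orevkov \cite{OreFun,OreCom} proved that
$\Or(\Si)$ is abelian when $L_\Si$ is a positive braid.  Neumann and
Norbury proved that $\Or(\Si)$ is constant on each connected component
of the moduli space of polynomially parametrised curves with a given
link.  They showed that this space is connected when the canonical
class is negative enough, and by computer for irreducible curves of
degree less than $12$.  This left open whether the link always
determines the invariant.  It does not.

\begin{thm}\label{th:main}
For every $r\ge1$ there are $r+1$ connected polynomially parametrised
curves with the same link at infinity and pairwise non-isomorphic
Orevkov invariants.  Each has three components of degree $5$ and $r$
of degree $15$.  The invariants are distinguished by the number of
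their homomorphisms to the symmetric group $S_{12}$.
\end{thm}

The first difficulty is to find a non-abelian invariant at all.  A
union of several fibres of a polynomial has one, but it is
disconnected.  The other non-abelian examples in \cite{NN} are a curve
with more than one place at infinity and a non-algebraic disk.

\begin{thm}\label{th:braid}
For every $k\ge3$ there is a nodal polynomially parametrised curve
$\Si$ with $k$ components of degree $2k-1$, any two of which meet,
such that $\Or(\Si)=\pi_1(\bbC^2-\Si)$ maps onto the braid group
$B_{2k}$.  Moreover, there is a polynomial map $\bbC^2\to\bbC^2$ with
$2k$ sheets, whose Jacobian is a coordinate function, for which $\Si$
is exactly the set of points with fewer than $2k$ pre-images.
\end{thm}

Thus a polynomial map can have full symmetric monodromy although its
critical set is a single line and its non-generic values form a nodal
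curve.  For $k=3$ one may take the three quintics
\begin{equation}\label{eq:quintics}
y^2=64x^5-40x^2-15\zeta x-9\zeta^2,\qquad \zeta^3=1.
\end{equation}

Theorem~\ref{th:main} gives moduli spaces with arbitrarily many
components.  Connectedness fails even for irreducible curves.

\begin{thm}\label{th:moduli}
The moduli space of polynomially parametrised curves whose knot at
infinity has splice weights $(p_1,q_1)=(2,5)$ and $(p_2,q_2)=(10,3)$
is disconnected.
\end{thm}

Our examples with non-abelian invariant are all reducible.  We do not
settle whether an irreducible polynomially parametrised curve can have
a non-abelian Orevkov invariant.

In Section~\ref{sec:nodal} we obtain the curve of
Theorem~\ref{th:braid} as the branch curve of a cover with no cusps.
Sections~\ref{sec:link} and~\ref{sec:second} give two families of
further components which look the same at infinity.  Those of the
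first family lift to the cover.  In Section~\ref{sec:add} we show that
those of the second lift to no small cover, and that the Orevkov
invariant detects the difference.

Telling curves apart by how one component behaves in a cover branched
along the others is a known way of finding Zariski pairs; see Artal
Bartolo and Tokunaga \cite{AT}.  The proof of
Proposition~\ref{th:central} adapts the method of Nori \cite{Nor}.  The
second family is a deformation of a Davenport--Zannier pair of
polynomials, and the description of such pairs by plane maps comes from
Stothers \cite{Sto}, Zannier \cite{Zan}, and Pakovich and Zvonkin
\cite{PZ}.  Taken one at a time, the components in
Theorem~\ref{th:braid} are the genus zero spectral curves of the
$(2,2k-1)$ string equation \cite{DGZ}.

\section{Nodal curves.}\label{sec:nodal}
Let $P$ be a monic polynomial of degree $k\ge2$.  Write
$P(x-v^2)=\sum_{j=0}^k a_j(x)v^{2j}$ and put
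\[ F(x,y,v)=\sum_{j=0}^k\frac{a_j(x)}{2j-1}\,v^{2j}-yv. \]
This has degree $2k$ in $v$ and constant leading coefficient.  The
first identity below is immediate, and the second is its derivative:
\begin{equation}\label{eq:key}
vF_v-F=P(x-v^2),\qquad F_{vv}=-2P'(x-v^2).
\end{equation}
Put $u=x-v^2$ and $c=F_v$.  Since $c+y$ is a polynomial in $x$ and
$v$, the functions $(c,u,v)$ are global coordinates on $\bbC^3$, and
$dc\wedge du\wedge dv=dx\wedge dy\wedge dv$.  In these coordinates
$F=cv-P(u)$.  Let
\[ Y=\{F=0\}=\{cv=P(u)\},\qquad \pi=(x,y):Y\to\bbC^2. \]
The surface $Y$ is irreducible and $\pi$ is finite of degree $2k$.  We
have $\partial F/\partial v=c$ in both coordinate systems, so
$dc\wedge du\wedge dF=dx\wedge dy\wedge dF$.  Hence
\begin{equation}\label{eq:jac}
dx\wedge dy=dc\wedge du\quad\mbox{on }Y.
\end{equation}

Until Section~\ref{sec:moduli} we assume that the roots
$u_1,\dots,u_k$ of $P$ are simple.

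\begin{lemma}\label{th:fold}
For no $(x,y)$ does $F$ have a triple root in $v$.  The map $\pi$ has
local degree $2$ along the $k$ disjoint lines
$\ell_i=\{c=0,\ u=u_i\}$, and local degree $1$ elsewhere.
\end{lemma}
\begin{proof}
By (\ref{eq:key}), $F=F_v=0$ exactly when $c=P(u)=0$, and then
$F_{vv}=-2P'(u)\ne0$.
\end{proof}

Put $\Si_i=\pi(\ell_i)$ and $\Si_P=\Si_1\cup\dots\cup\Si_k$.  The curve
$\Si_i$ is polynomially parametrised by $v$, with $x=v^2+u_i$.  To
describe it at infinity, note that where $v\ne0$ the surface $Y$ is the
graph
\[ y=G(x,v)=\sum_{j=0}^k\frac{a_j(x)}{2j-1}v^{2j-1},\qquad
G_v=\frac{P(x-v^2)}{v^2}. \]
Define an odd Laurent polynomial by $\psi(\xi)=G(\xi^2,\xi)$.  If
$P=\sum P_mu^m$ then
\begin{equation}\label{eq:psi}
\psi(\xi)=\sum_{m=0}^kP_m\lambda_m\xi^{2m-1},\qquad
\lambda_m=-1-\int_0^1\frac{1-(1-w^2)^m}{w^2}\,dw<0.
\end{equation}
We write $\lambda=\lambda_k$ for its leading coefficient.  At a point of
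$Y$ where $u/x$ is small, let $\xi$ be the square root of $x$ near $v$.
Integrating $G_v$ from $\xi$ to $v$ gives
\begin{equation}\label{eq:abel}
y=\psi(\xi)-\frac12\int_0^uP(\sigma)(\xi^2-\sigma)^{-3/2}\,d\sigma .
\end{equation}
In particular, with $Q(u)=\int_0^uP$, the Puiseux expansion of $\Si_i$
is
\begin{equation}\label{eq:sigma}
x=\xi^2,\qquad y=y_i(\xi)=\psi(\xi)-\tfrac12Q(u_i)\xi^{-3}+O(\xi^{-5}).
\end{equation}
The parametrisation of $\Si_i$ has coprime degrees $2$ and $2k-1$, so
it is birational.  The $\Si_i$ are distinct, since the normalisation of
$\Si_i$ is branched over $x=u_i$ only.

We will twice use the following part of the Zariski--van Kampen
theorem.  Suppose a hypersurface in affine space is defined by a
polynomial which is monic of degree $n$ in one coordinate.  Then any
line in that coordinate direction which meets the hypersurface in $n$
distinct points carries the fundamental group of the complement.

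\begin{proof}[Proof of Theorem~\ref{th:braid}]
Take $\Si=\Si_P$ for generic $P$.

\emph{The components meet.}  The values $Q(u_i)$ are distinct.  By
(\ref{eq:sigma}), the equation of $\Si_j$ restricts on $\Si_i$ to
$(y_i(\xi)-y_j(\xi))(y_i(\xi)-y_j(-\xi))$.  This is a polynomial in $v$
of degree $-3+(2k-1)=2k-4>0$, so it has a zero.

\emph{The curve is nodal.}  Let $P$ vary.  Write $F=F_0(v)-yv$, where
$F_0$ is even with fixed leading term.  Then $(F_0,x,y)$ are
coordinates on the space of triples $(P,x,y)$.  In this space the union
of the curves $\Si_P$ has one branch for each double root $v_i$ of $F$,
with conormal $\delta F\mapsto\delta F(v_i)$.  The variations
$\delta F$ include $1$, $v$ and $v^2$, so any three of these conormals
are independent.  Hence the branches are smooth, any two are
transverse, and three meet only in codimension $3$.  By Sard's theorem,
for generic $P$ the plane $\{P\}\times\bbC^2$ misses the last locus and
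is transverse to the other strata.  So $\Si_P$ is nodal.

\emph{The braid group.}  After division by its leading coefficient,
$F$ maps $\bbC^2-\Si_P$ to the space of monic polynomials
$v^{2k}+\dots+e_1v+e_0$ with distinct roots.  This space has
fundamental group $B_{2k}$.  The discriminant has weight $2k(2k-1)$ and
$e_1$ has weight $2k-1$, while $v^{2k}+v$ has distinct roots.  So up to
a constant the discriminant is monic of degree $2k$ in $e_1$.  A
generic line $x=\mbox{const}$ maps isomorphically to a line in the
$e_1$ direction, and it meets $\Si_P$ in $2k$ points.  Therefore
$\pi_1(\bbC^2-\Si_P)\to B_{2k}$ is onto.

\emph{The polynomial map.}  Write $P=(u-u_1)\hat P$.  The formulas
$u=u_1+cw$ and $v=w\hat P(u)$ identify the $(c,w)$-plane with
$Y-(\ell_2\cup\dots\cup\ell_k)$, the inverse being
$w=(u-u_1)/c=v/\hat P(u)$.  Restrict $\pi$ to this plane.  By
(\ref{eq:jac}), $dx\wedge dy=c\,dc\wedge dw$.  A point has $2k$
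pre-images exactly when it lies off $\Si_P$.
\end{proof}

{\em Remark.}  A component has $k-1$ nodes, and on the blow-up which
separates the components at infinity its self-intersection is
$2k-4=2(k-1)-2$.  So these curves miss Nori's inequality by the same
small amount for all $k$.

\section{Curves with a common link at infinity.}\label{sec:link}
From now on $k=3$, and we fix any monic cubic $P$ with simple roots.
Thus $\psi(\xi)=\lambda\xi^5+\cdots$ involves only the powers
$\xi^5,\xi^3,\xi$ and $\xi^{-1}$.

\begin{defn}
A polynomial map $s\mapsto(x(s),y(s))$ with $\deg x=6$, and also its
image, has \emph{type} $\tau\ne0$ if for some branch $t$ of $x^{1/6}$
at $s=\infty$,
\begin{equation}\label{eq:type}
y=y(t)=\psi(t^3)+\tau t^{-5}+O(t^{-6}).
\end{equation}
A \emph{standard curve} is the union of $\Si_P$ and finitely many
curves of types $\tau_1,\dots,\tau_r$, where $r\ge0$ and the
$\tau_j^3$ are distinct.
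\end{defn}

A map of type $\tau$ is birational onto its image.  Indeed, if it
factors through a polynomial of degree $e$ then $e$ divides $6$, and
$y$ is a series in $t^e$, so $e$ divides $5$.  The image has degree
$15$ and determines $\tau^3$.

\begin{lemma}\label{th:link}
{\rm(i)} Let $\gamma$ have type $\tau$, and let $f$ be the equation,
monic in $y$, of $\Si_i$ or of a curve of type $\tau'$.  Then,
respectively,
\[ f\circ\gamma=2\lambda\tau\,t^{10}+O(t^9)\quad\mbox{or}\quad
f\circ\gamma=8\lambda^3(\tau^3-\tau'^3)\,t^{30}+O(t^{29}). \]
In particular, a curve of type $\tau$ meets each $\Si_i$, and each
curve of type $\tau'$ with $\tau'^3\ne\tau^3$.

{\rm(ii)} Standard curves with the same number of components have the
same link at infinity.
\end{lemma}
\begin{proof}
The function $f\circ\gamma$ is the product of the differences between
$y(t)$ and the Puiseux roots of $f$.  A root beginning with
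$-\psi(t^3)$ contributes $2\lambda t^{15}+\cdots$.  The other root of
$\Si_i$ contributes $\tau t^{-5}+\cdots$, by (\ref{eq:sigma}).  The
other three roots of a curve of type $\tau'$ contribute
$(\tau-\zeta\tau')t^{-5}+\cdots$, for $\zeta^3=1$.  This proves (i).

The link at infinity depends only on the orders of the differences
between the Puiseux roots, together with the way monodromy permutes the
roots \cite{EN,Neu}.  The differences among the roots of $\Si_P$ are
the same for every standard curve.  We have just seen that every other
difference has order $x^{5/2}$ or $x^{-5/6}$, according as the leading
terms of the two roots differ or agree.  This proves (ii).
\end{proof}

The knot at infinity of a curve of type $\tau$ has splice weights
$(2,5)$ and $(10,3)$.  Here the weight $10$ is the degree in (i).

Our first family comes from $Y$.  For $a\ne0$ let $\Gamma_a$ be the
image under $\pi$ of the curve $\{c=a\}$.  It is polynomially
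parametrised by $u$, with $v=P(u)/a$ and $x=u+v^2$.  Choose $\alpha$
with $\alpha^3=a$, and choose the branch $t$ with $u\sim\alpha t$.
Then $\xi=t^3$, and (\ref{eq:abel}) gives
$y-\psi(\xi)\sim-\frac18u^4\xi^{-3}$.  Hence
\begin{equation}\label{eq:gamma}
\Gamma_a\mbox{ has type }\tau=-\alpha^4/8,\mbox{ and }\tau^3=-a^4/512.
\end{equation}

\section{A second family.}\label{sec:second}
We use the correspondence between plane maps and rational functions
with three critical values, which is a case of the Riemann existence
theorem \cite{LZ}.

Start with a plane tree having two adjacent vertices $\mathsf a$ and
$\mathsf b$, each joined to two leaves.  Attach two loops, side by
side, at each of the four leaves, and attach one loop at each of
$\mathsf a$ and $\mathsf b$.  Every loop is to bound an empty disk.
Reading anticlockwise from the edge $\mathsf{ab}$, the order at
$\mathsf a$ is to be loop, leaf, leaf, and the order at $\mathsf b$ is
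to be leaf, loop, leaf.

This map has six vertices of valency $5$, fifteen edges, ten faces of
degree $1$ and one face of degree $20$.  An orientation preserving
automorphism must preserve the edge $\mathsf{ab}$ and cannot exchange
its ends, so it is trivial.

Let $\beta_0(s)$ be the corresponding rational function of degree $30$.
It has six poles of order $5$ and fifteen double zeros.  It takes the
value $1$ simply at ten points, and with multiplicity $20$ at a point
which we put at $s=\infty$.  It has no other critical points, and no
M\"obius transformation except the identity preserves it.  We can write
\[ \beta_0=\frac{y_0^2}{\lambda^2x_0^5},\qquad
x_0=s^6+O(s^4),\qquad y_0=\lambda s^{15}+\cdots, \]
with $x_0$ and $y_0$ coprime polynomials.

\begin{lemma}\label{th:prim}
The monodromy group of $\beta_0$ is primitive, and its order is
divisible by $29$.
\end{lemma}
\begin{proof}
Suppose $\beta_0=\beta_1\circ\theta$ with both factors of degree
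greater than $1$.  If $\beta_1$ were unramified over $1$, it would be
totally ramified over $0$ and $\infty$, and its degree would divide
both $2$ and $5$.  So $\beta_1$ has a multiple point over $1$.  The
only possible pre-image of this point under $\theta$ is $s=\infty$, so
we may take $\theta$ to be a polynomial.

Every finite critical value of $\theta$ is a zero or a pole of
$\beta_1$.  All points in the fibre of $\theta$ over it have the same
multiplicity, so they account for at least $\frac12\deg\theta$ of the
$\deg\theta-1$ zeros of $\theta'$.  Hence there is just one such value.
Then $\theta$ is a power of a linear function, up to an additive
constant, and $\beta_0$ is preserved by a non-trivial rotation.  This
contradiction proves primitivity.

By a theorem of Jordan \cite[Theorem 13.1]{Wie}, a primitive group is
doubly transitive if it has a subgroup which is transitive on a proper
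subset with more than one point and fixes all other points.  The
monodromy about $1$ is a $20$-cycle, so this applies, and the order is
divisible by $30\cdot29$.
\end{proof}

Let $\mathcal A\cong\bbC^{20}$ be the space of pairs of polynomials
$x=s^6+O(s^4)$ and $y=\lambda s^{15}+\cdots$.  For such a pair put
$t=x^{1/6}=s+\cdots$ and expand
$y=\lambda t^{15}+\sum_{j\le14}b_jt^j$.  This defines a polynomial map
\[ \mathcal B=(b_{14},\dots,b_{-5}):\mathcal A\to\bbC^{20}. \]

\begin{lemma}\label{th:etale}
The map $\mathcal B$ is a local isomorphism at $(x,y)$ if $x'$ and $y'$
have no common zero.
\end{lemma}
\begin{proof}
For a tangent vector $(\delta x,\delta y)$, varying $y$ with $x$ held
fixed gives
\begin{equation}\label{eq:var}
x'\delta y-y'\delta x=x'\sum\delta b_j\,t^j.
\end{equation}
If $\delta b_j=0$ for $j\ge-5$, the right side is $O(s^{-1})$, so the
polynomial on the left is zero.  Then $x'$ divides $\delta x$, which
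has degree at most $4$.  Hence $\delta x=\delta y=0$.
\end{proof}

Since $\beta_0-1$ vanishes to order $20$ at infinity,
$y_0=\lambda t^{15}+\tau_0t^{-5}+\cdots$ with $\tau_0\ne0$.  Also,
\[ d\log\beta_0=(2x_0y_0'-5x_0'y_0)\,\frac{ds}{x_0y_0} \]
vanishes to order $19$ there, as does $ds/x_0y_0$.  So
$2x_0y_0'-5x_0'y_0$ is a non-zero constant, and Lemma~\ref{th:etale}
applies at $(x_0,y_0)$.  For small $\epsilon$ we obtain
$(x_\epsilon,y_\epsilon)\in\mathcal A$, holomorphic in $\epsilon$, with
\begin{equation}\label{eq:eps}
y_\epsilon=\epsilon^{15}\psi(t^3/\epsilon^3)+\tau_0t^{-5}+O(t^{-6}).
\end{equation}

Condition (\ref{eq:eps}) defines an algebraic subset of
$\bbC\times\mathcal A$.  Take its irreducible component through
$(0,x_0,y_0)$, and let $M$ be the open part of it where $\epsilon\ne0$
and $x',y'$ have no common zero.  By Lemma~\ref{th:etale}, $M$ is a
smooth curve on which $\epsilon$ is everywhere a local coordinate.  For
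$m=(\epsilon,x,y)\in M$ put
\[ \Phi(m,s)=(\epsilon^{-6}x(s),\ \epsilon^{-15}y(s)). \]
The map $\Phi(m,\cdot)$ has type $\tau(m)=\tau_0\epsilon^{-20}$.  Call
its image $\Delta_m$.  These curves are our second family.

The morphism $\Phi:M\times\bbC\to\bbC^2$ is a local isomorphism.
Indeed, in (\ref{eq:type}) only $\tau$ and the later coefficients
depend on $m$.  By the calculation (\ref{eq:var}), the Jacobian of
$\Phi$ is then a polynomial in $s$ with a finite non-zero limit as
$s\to\infty$.

\section{Adding a component.}\label{sec:add}
Let $C$ be a curve and $\Gamma$ an irreducible curve not contained in
it.  Forgetting $\Gamma$, and taking the linking number with $\Gamma$,
gives a surjection
\begin{equation}\label{eq:prod}
\Or(C\cup\Gamma)\to\Or(C)\times\bbZ.
\end{equation}
The kernel of the map to $\Or(C)$ is normally generated by a meridian
$\mu$ of $\Gamma$.  This holds for fundamental groups, and each local
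group of $C\cup\Gamma$ maps onto the local group of $C$ at the same
point.  It follows that a homomorphism defined on $\Or(C\cup\Gamma)$
factors through (\ref{eq:prod}) exactly when it sends $\mu$ to a
central element of its image.

\subsection{The first family.}

\begin{prop}\label{th:noncentral}
If $C$ and $C\cup\Gamma_a$ are standard curves and
$\Gamma_a\not\subset C$, then some homomorphism
$\Or(C\cup\Gamma_a)\to S_{12}$ does not factor through
$\Or(C)\times\bbZ$.
\end{prop}
\begin{proof}
Let $Y'$ be the double cover $w^2=c-a$ of $Y$.  It is the smooth
irreducible surface $(w^2+a)v=P(u)$.  The composite $Y'\to\bbC^2$ is
finite of degree $12$ and is unramified outside $\Si_P\cup\Gamma_a$.
Its monodromy is a transitive action of
$\pi_1(\bbC^2-C-\Gamma_a)$ on twelve points.

The curve $\{c=a\}$ misses the lines $\ell_i$.  So by
Lemma~\ref{th:fold} the local degree of $Y'\to\bbC^2$ is at most $2$
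everywhere.  Every local group therefore acts with orbits of size at
most $2$, and so acts through an abelian group.  Thus the action is
defined on $\Or(C\cup\Gamma_a)$.  Since $\{c=a\}$ maps birationally to
$\Gamma_a$, a meridian of $\Gamma_a$ acts as a transposition.  A
transposition cannot be central in a transitive group of degree $12$.
\end{proof}

\subsection{The second family.}

\begin{lemma}\label{th:nolift}
Let $C$ be a standard curve.  Suppose that $\Phi$, restricted to
$\Phi^{-1}(\bbC^2-C)$, lifts to a finite connected unramified cover of
$\bbC^2-C$ whose monodromy group has order prime to $29$.  Then the
cover has degree $1$.
\end{lemma}
\begin{proof}
Put $\beta=y^2/\lambda^2x^5$ and
$\|(x,y)\|=\max(|x|^{1/2},|y/2\lambda|^{1/5})$.  For large $R$ consider
\[ U=\{\|(x,y)\|>R,\ |\beta-1|>\tfrac14\},\qquad
V=\{\|(x,y)\|>R,\ |\beta-1|<\tfrac12\}, \]
where $\beta=\infty$ is allowed in $U$.  Writing $x=\xi^2$ and
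$y=\lambda\xi^5\sqrt\beta$, with the principal square root, identifies
$V$ with $\{|\xi|>R\}\times\{|\beta-1|<\frac12\}$.

On each branch of $C$ at infinity, $\beta$ is a convergent Puiseux
series in $1/\xi$ with constant term $1$.  So we may take $R$ so large
that $C$ misses $U$ and $\xi$ makes $V-C$ a bundle of punctured disks.
Also $d\beta/d\log\xi\to0$ along $C$ as $\xi\to\infty$.

The set $U$ is homotopy equivalent to the exterior of the $(2,5)$ torus
knot.  The function $\beta$ gives its Seifert fibration over a disk
with cone points of orders $2$ and $5$, at $\beta=0$ and
$\beta=\infty$.  Let $T=\pi_1(U)$ and let $z\in T$ be the class of the
fibre.  Then $z$ is central, and $T/\langle z\rangle$ is the orbifold
fundamental group of the disk.

Let $E=\{s:|\beta_0(s)-1|\ge\frac13\}$, a compact subset of $\bbC$.
Let $D$ be one of the ten bounded disks which make up the closure of
its complement, apart from the neighbourhood of $\infty$.  The function
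$\beta_0$ maps $D$ isomorphically onto $\{|\beta-1|\le\frac13\}$.  Let
$\gamma=(\epsilon^{-6}x_\epsilon,\epsilon^{-15}y_\epsilon)$ for small
$\epsilon\ne0$.  Since $\beta\circ\gamma\to\beta_0$ on compact sets and
$(x_0,y_0)$ avoids the origin, $\gamma(E)\subset U$ and
$\gamma(D)\subset V$.  Take the base point on $\gamma(\partial D)$.  The
lift of $\gamma$ picks out a point $\omega$ in the fibre of the cover.
It is fixed by the images of $\pi_1(E)$ and of
$\pi_1(D-\gamma^{-1}C)$.

\emph{Step 1: $T$ fixes $\omega$.}  The map $\gamma|_E$ is homotopic in
$U$ to $(\epsilon^{-6}x_0,\epsilon^{-15}y_0)$.  Now $\beta_0$ makes $E$
an orbifold covering of degree $30$ of the disk.  So the image of
$\pi_1(E)$ in $T/\langle z\rangle$ is a point stabiliser for the
monodromy action of $\beta_0$.  Therefore the set
$(T\omega)/\langle z\rangle$ is a quotient of that action.  By
Lemma~\ref{th:prim} it is a single point, for otherwise $29$ would
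divide the order of the monodromy group of the cover.

Hence $T$ is generated by $z$ and the stabiliser of $\omega$.  As $z$
is central, this stabiliser is normal in $T$.  It contains
$\gamma(\partial D)$, which is a meridian of the torus knot.  So it is
all of $T$.

\emph{Step 2: $\pi_1(V-C)$ fixes $\omega$.}  Use the coordinates
$(\log\xi,\beta)$ on the universal cover of $V$.  Deform $\gamma|_D$
along straight lines to the map $s\mapsto(\log\xi_1,\beta_0(s))$, where
$\xi_1$ is the value of $\xi$ at some point of $\gamma(D)$.  Throughout
the deformation the boundary stays in $U\cap V$, and $|\xi|$ is of the
order of $|\epsilon|^{-3}$.  Moreover $|d\log\xi/ds|$ is bounded above
and $|d\beta/ds|$ is bounded below, independently of $\epsilon$.  Since
$d\beta/d\log\xi\to0$ along $C$, all these disks are transverse to $C$
when $\epsilon$ is small.  Their intersections with $C$ therefore move
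by an isotopy.

So, up to moving the base point within $U\cap V$, the image of
$\pi_1(D-\gamma^{-1}C)$ is the group of a fibre of the bundle $V-C$.
The group $\pi_1(V-C)$ is generated by this group and a loop in
$U\cap V$.  By Step 1 it fixes $\omega$.

Since $U\cap V$ is connected, $\pi_1((U\cup V)-C)$ fixes $\omega$.  But
$U\cup V$ contains every line $x=\mbox{const}$ which is far enough out,
and such a line carries $\pi_1(\bbC^2-C)$.  The cover is connected, so
it has degree $1$.
\end{proof}

\begin{prop}\label{th:central}
Let $C$ be a standard curve.  For all but finitely many $m_0\in M$, the
curve $C\cup\Delta_{m_0}$ is standard, and every homomorphism from
$\Or(C\cup\Delta_{m_0})$ to a finite group of order prime to $29$
factors through $\Or(C)\times\bbZ$.
\end{prop}
\begin{proof}
There is a non-empty Zariski open set $\Omega\subset\bbC^2$ over which
$\Phi$ is a finite covering map.  Choose $m_0$ so that
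$\Delta=\Delta_{m_0}$ meets $\Omega$, and so that $\tau(m_0)^3$ differs
from the values which occur in $C$.  This excludes finitely many
points.

Put $W=\bbC^2-C-\Delta$ and $Z=\Phi^{-1}(W)$, and let $Z_m$ be the
fibre of $Z$ over $m\in M$.  Let $\rho$ be a homomorphism as in the
statement, regarded as defined on $\pi_1(W)$, and let $A$ be its image.
We must show that a meridian of $\Delta$ is central in $A$.

\emph{Step 1: $\pi_1(Z)$ maps onto $A$.}  Let $A_1$ be its image.  The
subgroup $\rho^{-1}(A_1)$ defines a connected cover of $W$ of degree
$[A:A_1]$, to which $\Phi|_Z$ lifts.  Over $W\cap\Omega$ this cover is a
quotient of the covering $\Phi$.  A small meridian of $\Delta$ about a
point of $\Omega$ acts trivially on the sheets of $\Phi$, hence on the
sheets of the cover.  So the cover extends to an unramified cover of
$\bbC^2-C$.  The lift extends too, because $\pi_1(Z)$ maps onto
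$\pi_1(\Phi^{-1}(\bbC^2-C))$.  The monodromy group of the cover is a
quotient of $A$, so Lemma~\ref{th:nolift} gives $A_1=A$.

\emph{Step 2: for generic $m$, $\pi_1(Z_m)$ maps onto $A$.}  Over a
Zariski open subset of $M$, the map $Z\to M$ is a fibre bundle with
connected fibres.  So the image of $\pi_1(Z_m)$ is normal in $A_1=A$.
Since $\Phi$ is a local isomorphism, for generic $m$ the curve
$\Delta_m$ meets $C\cup\Delta$ transversally and only at smooth points
of $C\cup\Delta$.  By Lemma~\ref{th:link}(i) it meets every component.
The image thus contains a meridian of every component, and these
normally generate $A$.

\emph{Step 3: for $m$ near $m_0$, the image of $\pi_1(Z_m)$ commutes
with a meridian of $\Delta$.}  Let $N$ be a small disk about $m_0$ in
$M$, and let $f$ be the equation of $C\cup\Delta$.  By
Lemma~\ref{th:link}(i), on $N\times\bbC$ we have
\[ f\circ\Phi=(\tau(m)^3-\tau(m_0)^3)\,g(m,s), \]
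where $g$ is a polynomial in $s$, holomorphic in $m$, whose leading
coefficient does not vanish on $N$.  Let $s_1,\dots,s_n$ be the
distinct zeros of $g(m_0,\cdot)$, and choose small disjoint closed
disks $D_j$ about them.  After shrinking $N$, all zeros of $g$ lie in
the sets $N\times\operatorname{int}D_j$.  We may also assume that
$\Phi$ maps $N\times D_j$ into a small ball about $\Phi(m_0,s_j)$.

Choose $s_*$ outside the disks, and join it to each $\partial D_j$ by
an arc outside their interiors.  Let $\mu$ be a loop in
$N\times\{s_*\}$ which starts at $(m,s_*)$ and goes once around $m_0$.
Its image under $\Phi$ is a meridian of $\Delta$.  The group
$\pi_1(Z_m)$ is generated by loops in the sets $\{m\}\times D_j$, joined
to the base point by the arcs.  Slide $\mu$ along the $j$th arc.  This
takes place inside $Z$, and it carries $\mu$ into $N\times D_j$.  There
$\mu$ and the generators from $D_j$ map into one local group of
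$C\cup\Delta$, so their images in $\Or(C\cup\Delta)$ commute.

Steps 2 and 3 together prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose non-zero $a_1,\dots,a_r$ with distinct fourth powers.  For
$0\le j\le r$ put
\[ C_j=\Si_P\cup\Gamma_{a_1}\cup\dots\cup\Gamma_{a_j},\qquad
G_j=\Or(C_j). \]
These curves are standard by (\ref{eq:gamma}).  Add $r-j$ curves of the
second family to $C_j$, one at a time, each as in
Proposition~\ref{th:central}.  Call the result $\Si^{(j)}$.  By
Lemma~\ref{th:link}, the curves $\Si^{(0)},\dots,\Si^{(r)}$ are
connected and have the same link at infinity.

For any groups $G$ and $H$, the set $\Hom(G\times\bbZ,H)$ is the
disjoint union, over $h\in H$, of the sets of homomorphisms from $G$ to
the centraliser of $h$.  Every subgroup of $S_{12}$ has order prime to
$29$.  So repeated use of Proposition~\ref{th:central} gives
\[ n_j:=|\Hom(\Or(\Si^{(j)}),S_{12})|
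=|\Hom(G_j\times\bbZ^{r-j},S_{12})|. \]
These numbers are finite, since the groups are finitely generated.  By
(\ref{eq:prod}) there is a surjection
\[ G_{j+1}\times\bbZ^{r-j-1}\to G_j\times\bbZ^{r-j}. \]
By Proposition~\ref{th:noncentral}, some homomorphism from the first
group to $S_{12}$ does not factor through the second.  Hence
$n_0<n_1<\dots<n_r$.
\end{proof}

\section{Moduli spaces.}\label{sec:moduli}
We now let the monic cubic $P$ vary and allow it multiple roots.  The
formulas (\ref{eq:jac})--(\ref{eq:abel}) and (\ref{eq:gamma}), and the
definitions of $\Gamma_a$ and of type, do not need the roots to be
simple.

\begin{proof}[Proof of Theorem~\ref{th:moduli}]
In terms of Puiseux expansions \cite[Section 4]{NN}, the moduli space
consists of the pairs of polynomials $(x,y)$ of degrees $6$ and $15$
such that, with $t=x^{1/6}$,
\[ y=\sum_{j=-1}^5b_{3j}t^{3j}+b_{-5}t^{-5}+O(t^{-6}),\qquad
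b_{15}b_{-5}\ne0. \]
Make an affine change of the parameter $s$, scale $y$, and add to $y$ a
polynomial in $x$ of degree at most $2$.  In this way we can arrange
that $(x,y)\in\mathcal A$ and $b_{12}=b_6=b_0=0$.  Let
$\mathcal M\subset\mathcal A$ be the set of pairs so normalised.  The
normalisation can be made continuously in a neighbourhood of any point,
and it is unique up to the action
\[ (x(s),y(s))\mapsto(x(\zeta s),\zeta^3y(\zeta s)),\qquad\zeta^6=1. \]
It is therefore enough to find an invariant subset of $\mathcal M$
which is open, closed, non-empty and proper.

By (\ref{eq:psi}), each point of $\mathcal M$ satisfies
(\ref{eq:type}), with $t=s+\cdots$, for a unique pair $(P,\tau)$.  This
pair depends continuously on the point.  For $\alpha\ne0$ let
$\gamma(P,\alpha)\in\mathcal M$ be the normalised parametrisation of
$\Gamma_{\alpha^3}$ with $u=\alpha s+\mbox{const}$.  Its pair is
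$(P,-\alpha^4/8)$.  Let $\mathcal M_0$ be the set of all the
$\gamma(P,\alpha)$.  It is invariant, since $\zeta$ takes
$\gamma(P,\alpha)$ to $\gamma(P,\zeta\alpha)$.

The set $\mathcal M_0$ is the union of four locally defined continuous
sections of the map to $(P,\tau)$, so it is closed.  By (\ref{eq:jac}),
each $\gamma(P,\alpha)$ is an immersion.  By Lemma~\ref{th:etale}, the
map to $(P,\tau)$ is then injective near each point of $\mathcal M_0$,
so $\mathcal M_0$ is open.

Finally, take $P$ with simple roots and a generic $\Delta_m$.  If its
normalised parametrisation lay in $\mathcal M_0$, then $\Delta_m$ would
be a curve $\Gamma_a$ for the same $P$.  This would contradict
Propositions~\ref{th:noncentral} and~\ref{th:central} with $C=\Si_P$.
\end{proof}

{\em Remark.}  The connectedness theorem of \cite{NN} assumes
$d\ge p_1q_2\cdots q_n-1$, where $d=-K\cdot\Si-1$.  For the knot of
Theorem~\ref{th:moduli} we have $d=3\cdot7+(10-30)=1$.  So the
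hypothesis cannot be weakened to $d>0$.

\section{Further examples.}
(i) Take $k=2$ and $P=u^2-1$.  After scaling $y$, the curve $\Si_P$ is
\[ y^2=4x^3-3x\pm1. \]
These are the two singular fibres of one polynomial.  This is the only
value of $k$ for which the components of a generic $\Si_P$ are
disjoint.

(ii) Take $k=3$ and $P=u^3-1$.  After scaling $y$, the polynomial $F$
is a constant multiple of
\[ v^6-5xv^4+15x^2v^2-2yv+5(x^3-1). \]
The components of $\Si_P$ are parametrised by
\[ x=v^2+\zeta,\qquad y=8v^5+20\zeta v^3+15\zeta^2v,\qquad\zeta^3=1. \]
They are the quintics (\ref{eq:quintics}).  Each has two nodes, and any
two cross transversally at two points.  Thus $\Si_P$ has twelve nodes
and no other singularities, and its group maps onto $B_6$.  Adding to
it $\Gamma_1$, or instead a generic $\Delta_m$, gives two curves of
degree $30$ with the same link at infinity and different Orevkov
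invariants.

\end{document}
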